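# A Short Proof of the Secrecy Capacity Bounds for Block Fading Channels with a Hybrid Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basciftci, Gungor, Koksal and Ozguner bounded the secrecy capacity of a block fading channel whose adversary either jams or eavesdrops in each block, both without feedback and with one feedback bit per block. We give a short common proof of their two theorems. Both lower bounds are cases of one formula, obtained by repeating an ordinary Gaussian codeword until a stopping time and binning once. Both upper bounds are cases of one entropy inequality. The only coding theorem we quote in the proof is Shannon's theorem for the Gaussian channel without fading or secrecy.

## I. Introduction

We revisit the block fading wiretap channel of [1]. In each block, an adversary chooses between listening to the transmitter and jamming the receiver. The transmitter sees neither this choice nor the fading gains. The two main theorems of [1] bound the secrecy capacity when the receiver is silent and when it returns one public bit per block.

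The difficulty is that the transmitter never knows how much a block reveals to either listener. In [1], each of the four bounds has its own argument. The lower bound without feedback uses typical set decoding and an auxiliary decoder for the adversary. The lower bound with feedback uses a second equivocation calculation, the renewal reward theorem, and a list decoding argument quoted from earlier work. The upper bound with feedback rests on two lemmas whose proofs are omitted.

Our proof makes three simplifications.

- **One inequality for the Gaussian channel.** A bound on what one Gaussian observation adds to another drives both upper bounds. The same bound shows that any good code of rate $R$ delivers about $\min\{R,\log(1+\mathrm{SNR})\}$ bits per symbol at *every* SNR. This accounts for the receiver and the adversary at once.
- **One code for both lower bounds.** Repeating a codeword until a stopping time $T$ creates a memoryless channel with finitely many inputs, to which we apply binning. Taking $T=1$ and $R\to\infty$ gives the first lower bound. Stopping when the receiver can decode gives the second. No typical sets, list decoding or renewal reward theorem are needed.
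- **One converse for both upper bounds.** Each upper bound is a substitution into the same lemma.

### Related Work

The wiretap channel and binning are due to Wyner [2] and Csiszár and Körner [3]. Gaussian and fading versions appear in [4], [5], and secrecy with retransmissions or limited feedback is studied in [6]–[8]. We know of no proof of the two theorems other than the one in [1]. We keep four ideas from it: the receiver jams itself, repeated codewords are combined, the gains are recoupled in the first converse, and the adversary reacts to the gains in the second. Couplings of fading gains are treated more generally in [9].

The individual tools are known, and we prove them in the form we need.

- Lemma 1 is the inequality behind the Gaussian wiretap converse [4], with the usual linear estimation proof.
- The behavior of good codes in Lemma 2 is known from work on mutual information and estimation error [10], [11].
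- Lemma 3 is the direct part of [3] for uniform inputs. Its secrecy analysis follows the resolvability approach [12], with the Jensen step of Hou and Kramer [13]. Placing a secrecy layer over an ordinary code is also standard [14].
- Lemma 4 uses the standard recursion for public discussion [15], [16], which is also the content of the two unproved lemmas in [1].

Our contribution is the reduction of all four bounds to these tools, and in particular the common rate formula of Proposition 1.

Section II fixes the model. Sections III and IV state the theorems, and Section V concludes. The appendices contain the complete proofs.

## II. System Model

Communication lasts $M$ blocks of $N$ channel uses. In block $i$, the transmitter sends $X(i)\in\mathbb C^N$, and the receiver and the adversary obtain

$$Y(i)=G_m(i)X(i)+\phi(i)G_z(i)S_j(i)+S_m(i),\tag{1}$$

$$Z(i)=\begin{cases}G_e(i)X(i)+S_e(i),&\phi(i)=0,\\ \emptyset,&\phi(i)=1.\end{cases}\tag{2}$$

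The noises are independent, with $S_m(i),S_e(i)\sim\mathcal{CN}(0,I_N)$ and $S_j(i)\sim\mathcal{CN}(0,P_jI_N)$. The gain triples $G(i)=(G_m(i),G_e(i),G_z(i))$ are i.i.d. and independent of the noises. The three gains within a block may be dependent. Their squared moduli are $H_m,H_e,H_z$. A superscript $i$ collects the first $i$ blocks.

The receiver learns $G_m(i)$, $G_z(i)$ and $\phi(i)$ at the end of block $i$. With 1-bit feedback, it then publishes a bit $K(i)$, a function of what it has observed so far. Without feedback, $K(i)=\emptyset$.

The transmitter computes $X(i)$ from the message $W$, its private randomness $U$, and $K^{i-1}$. For every message, the expected total energy is at most $NMP_t$. The decoder may randomize, as it does in [1].

An adversary *strategy* chooses $\phi(i)\in\{0,1\}$ as a function of $(G^M,Z^{i-1},K^{i-1})$. This includes all fixed sequences and the gain-dependent rules used in [1].

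**Definition 1.** A rate $R_s$ is *achievable* if the following holds for every $\epsilon>0$ and all sufficiently large $N$ and $M$. There are a code for a uniform message $W$ with $m=\lceil 2^{NMR_s}\rceil$ values, and a set $\mathcal G$ with $\mathbb P(G^M\in\mathcal G)\ge1-\epsilon$, such that under every strategy

$$\mathbb P(\hat W\ne W)\le\epsilon,\tag{3}$$

$$H(W\mid Z^M,K^M,\phi^M,G^M=g)\ge NM(R_s-\epsilon)\quad\text{for all }g\in\mathcal G.\tag{4}$$

The supremum of the achievable rates is $C_s$ without feedback and $C_s^{\text{1-bit}}$ with feedback.

Logarithms are binary and $x^+=\max\{x,0\}$. To exclude a trivial case, we assume $P_t>0$ and $\mathbb P(H_m>0)>0$. We abbreviate

$$A=\frac{H_m}{1+P_jH_z},\qquad B=H_e,\qquad c(\gamma)=\log(1+P_t\gamma).$$

## III. No Feedback

**Theorem 1 (Bounds without feedback [1, Theorem 1]).** *We have $C_s^-\le C_s\le C_s^+$, where*

$$C_s^-=\left(\mathbb E\left[\log\Big(1+\frac{P_tH_m}{1+P_jH_z}\Big)-\log(1+P_tH_e)\right]\right)^+,\tag{5}$$

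$$C_s^+=\min\ \mathbb E\left[\left(\log\Big(1+\frac{P_t\tilde H_m}{1+P_j\tilde H_z}\Big)-\log(1+P_t\tilde H_e)\right)^+\right].\tag{6}$$

*The minimum is over all joint laws in which $(\tilde H_m,\tilde H_z)$ is distributed as $(H_m,H_z)$ and $\tilde H_e$ is distributed as $H_e$.*

We need no densities or moment conditions, only that the expectation in (5) is defined. The lower bound is proved in Appendix B and the upper bound in Appendix C. Here is the idea.

For the lower bound, send one word of a good rate-$R$ code in each block. Per symbol, the receiver learns about $\min\{R,c(A)\}$ bits and the adversary at most $\min\{R,c(B)\}$. Binning achieves the difference of the means, and we let $R\to\infty$.

For the upper bound, only the separate laws of $A$ and $B$ matter, so we may couple them as $(\tilde A,\tilde B)$. The receiver's advantage is then at most one extra observation at gain $(\tilde A-\tilde B)^+$.

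## IV. 1-Bit Feedback

**Theorem 2 (Bounds with 1-bit feedback [1, Theorem 2]).** *We have $\max\{C_s^-,R_s^{\text{1-bit}}\}\le C_s^{\text{1-bit}}\le C_s^{+\text{1-bit}}$, where*

$$C_s^{+\text{1-bit}}=\mathbb E\left[\log\Big(1+\frac{P_tH_m}{1+\max\{P_jH_z,P_tH_e\}}\Big)\right],\tag{7}$$

$$R_s^{\text{1-bit}}=\sup_{R>0}\ \frac1{\mathbb E[T_R]}\,\mathbb E\left[\Big(R-\log\Big(1+P_t\sum_{i=1}^{T_R}H_e(i)\Big)\Big)^+\right],\tag{8}$$

*and $T_R$ is the first $t$ with $c\big(A(1)+\dots+A(t)\big)\ge R$.*

In [1], (8) is written using the conditional law of the eavesdropper gains given $T_R$, which gives the same expectation. The lower bounds of both theorems follow from the next statement.

**Proposition 1 (Rate of a stopping rule).** *Let $R>0$, and let $T\ge1$ be a stopping time of $A(1),A(2),\dots$ with finite mean. Put $\Gamma_A=\sum_{i\le T}A(i)$ and $\Gamma_B=\sum_{i\le T}B(i)$. With 1-bit feedback, every positive rate below*

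$$\rho(R,T)=\frac{\mathbb E\big[\min\{R,c(\Gamma_A)\}-\min\{R,c(\Gamma_B)\}\big]}{\mathbb E[T]}\tag{9}$$

*is achievable. If $T\equiv1$, no feedback is needed.*

**Remark 1 (Strategies used).** The lower bounds hold against all strategies of Section II. The upper bound in Theorem 1 uses only the two constant strategies. The upper bound in Theorem 2 uses only one rule based on the current gains, the same rule as in [1].

**Remark 2 (Block lengths).** Our code needs $N\ge N_0$ and $M\ge M_0$, with no relation between $N$ and $M$. The upper bounds hold for every $N$.

## V. Conclusion

The lower bounds of [1] come from one repetition scheme under two stopping rules. The upper bounds come from one inequality under two choices of gains. The extensions in [1] to several adversaries and to strict delay are not treated here.

## Appendix A: Gaussian Observations

An *observation of $X$ at gain $\gamma$* is a vector $\sqrt\gamma X+S$ with fresh noise $S\sim\mathcal{CN}(0,I_N)$. When the fading gains are known, (1) and (2) take this form after multiplication by a nonzero scalar. An empty output is equivalent to an observation at gain $0$.

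Observations *combine*: several observations of $X$ at gains $\gamma_1,\dots,\gamma_t$ are equivalent to one at gain $\sum_i\gamma_i$. Indeed, an orthogonal matrix with first row proportional to $(\sqrt{\gamma_1},\dots,\sqrt{\gamma_t})$ turns them into that observation together with independent pure noise.

**Lemma 1.** *Let $\mathbb E\|X\|^2\le Np$, and let $Y$ and $Z$ be observations of $X$ at gains $\alpha$ and $\beta$. Then*

$$I(X;Y\mid Z)\le N\log\Big(1+\frac{p\alpha}{1+p\beta}\Big).\tag{10}$$

*For $p=P_t$, the right side equals $N\big(c(\alpha+\beta)-c(\beta)\big)$.*

*Proof.* Put $\lambda=p\sqrt{\alpha\beta}/(1+p\beta)$. Then $Y-\lambda Z$ is $\sqrt\alpha X/(1+p\beta)$ plus independent noise of variance $1+\lambda^2$ per coordinate. Its average power is therefore at most
$$\frac{p\alpha}{(1+p\beta)^2}+1+\lambda^2=1+\frac{p\alpha}{1+p\beta}.$$
Now $I(X;Y\mid Z)\le h(Y-\lambda Z)-N\log(\pi e)$, and the Gaussian law maximizes differential entropy at a given power. ∎

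We use Shannon's theorem [17, Ch. 9] in the following form. If $0<r<c(\gamma)$, there are codes of $2^{\lceil Nr\rceil}$ words in $\mathbb C^N$, each of energy at most $NP_t$, whose error probability from an observation at gain $\gamma$ tends to zero as $N\to\infty$.

**Lemma 2.** *Fix $R,\delta>0$. For all large $N$, there are an integer $1\le b\le NR$ and words $x(l)\in\mathbb C^N$, $l\in\{0,1\}^b$, of energy at most $NP_t$, with the following property. Let $F(\gamma)$ be the mutual information between a uniform index $L$ and an observation of $x(L)$ at gain $\gamma$. Then*

$$N\big(\min\{R,c(\gamma)\}-\delta\big)\le F(\gamma)\le N\min\{R,c(\gamma)\}\quad\text{for all }\gamma\ge0.\tag{11}$$

*Proof.* Define $\gamma_0$ by $c(\gamma_0)=R$. Shannon's theorem at a rate just below $R$, with Fano's inequality, gives a code with $b\le NR$ and $F(\gamma_0)\ge N(R-\delta)$.

For $\gamma\le\gamma'$, regard an observation at gain $\gamma'$ as two observations, at gains $\gamma$ and $\gamma'-\gamma$. The chain rule and Lemma 1 give

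$$0\le F(\gamma')-F(\gamma)\le N\big(c(\gamma')-c(\gamma)\big).\tag{12}$$

The upper bound in (11) follows from $F\le b$ and from (12) applied to $0$ and $\gamma$. The lower bound follows from (12) applied to $\gamma$ and $\gamma_0$, taken in increasing order. ∎

## Appendix B: Proof of the Lower Bounds

**Lemma 3.** *For each $\delta>0$ there is an $n_0$, depending on $\delta$ alone, with the following property. Let $L$ be uniform on $\{0,1\}^b$, $b\ge1$, and let $D$ and $V$ be the outputs of two channels with input $L$. Suppose that $n\ge n_0$ and*
$$\log m\le n\big(I(L;D)-I(L;V)-\delta b\big).$$
*Then a uniform message $W$ with $m$ values can be stochastically encoded into $n$ independent channel uses so that it is decoded from $D^n$ with error probability at most $\delta$, and $I(W;V^n)\le\delta nb$.*

*Proof.*

*Codebook and encoding:* Let $J=\lceil 2^{nI(L;V)}\rceil$. The codebook $\mathcal C$ consists of independent uniform words $\ell(w,u)\in\{0,1\}^{nb}$, for $w\le m$ and $u\le J$. The encoder picks $U$ uniformly and sends $L^n=\ell(W,U)$. Averaged over $\mathcal C$, the word $L^n$ is uniform.

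Write $q$ for posterior probabilities under the uniform prior, and put
$$\imath_D=\log\big(2^{nb}q(L^n\mid D^n)\big),\qquad \imath_V=\log\big(2^{nb}q(L^n\mid V^n)\big).$$
These are sums of $n$ i.i.d. terms, with total means $nI(L;D)$ and $nI(L;V)$.

A term of $\imath_D$ has the form $b-\xi$, where $\xi=-\log q(L\mid D)\ge0$. Summing over the values of $L$ gives $\mathbb E[2^\xi]\le2^b$. Since $\log^2x$ is concave and increasing for $x\ge4$, we get $\mathbb E[(\xi+2)^2]\le(b+2)^2\le9b^2$. The same holds for $V$, so

$$\operatorname{Var}\imath_D\le9nb^2,\qquad\operatorname{Var}\imath_V\le9nb^2.\tag{13}$$

*Error analysis:* Decode to a codeword with the largest posterior. At most $1/q(L^n\mid D^n)$ sequences have a posterior as large as that of $L^n$. Given $(L^n,D^n)$, each other codeword thus ties or wins with probability at most $2^{-\imath_D}$. Also $mJ\le2^{nI(L;D)-n\delta b+1}$. By the union bound and Chebyshev's inequality, the average error probability is at most
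$$\mathbb P\big(\imath_D<nI(L;D)-\tfrac12n\delta b\big)+2^{1-n\delta b/2}\le\frac{36}{n\delta^2}+2^{1-n\delta/2}.$$

*Secrecy analysis:* We have
$$\begin{aligned}
I(W;V^n\mid\mathcal C)\le I(W,\mathcal C;V^n)
&\overset{(a)}=\mathbb E\log\Big(\frac1J\sum_{u\le J}2^{nb}q\big(\ell(W,u)\mid V^n\big)\Big)\\
&\overset{(b)}\le\mathbb E\log\big(1+2^{\imath_V}/J\big)\\
&\overset{(c)}\le1+\mathbb E\big[(\imath_V-nI(L;V))^+\big]\le1+3b\sqrt n.
\end{aligned}$$
Step (a) is Bayes' rule: $2^{nb}q(\ell\mid\cdot)$ is the density of the output under input $\ell$, relative to the law of $V^n$. Step (b) is Jensen's inequality over the $J-1$ words not sent, each of whose terms $2^{nb}q$ has conditional mean $1$ given $(L^n,V^n)$. Step (c) uses $\log(1+2^x)\le1+x^+$, and the last step uses (13).

The sum of the error probability and $I(W;V^n)/(nb)$ therefore has mean at most $36/(n\delta^2)+2^{1-n\delta/2}+4/\sqrt n$ over $\mathcal C$. This is at most $\delta$ for $n\ge n_0(\delta)$, and some codebook does as well as the mean. ∎

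**Proof of Proposition 1.** Fix $0<R_s<\rho=\rho(R,T)$ and $\epsilon>0$. Choose $0<\delta<1$ so that
$$(1-\delta)(\rho-\delta-\delta R)>R_s,\qquad2\delta\le\epsilon,\qquad\delta R\le\epsilon^2.$$
Take $N$ large enough for Lemma 2, and let $x(\cdot)$ be its code.

*Removing the strategy:* Our feedback will depend only on the gains, so the transmitted signal will not depend on the strategy. Whenever $\phi(i)=0$, the receiver adds to $Y(i)$ its own independent copy of the jamming term, with gain $G_z(i)$. Under every strategy, it then holds an observation $\bar Y(i)$ of $X(i)$ at gain $A(i)$.

We give the adversary $\bar Z(i)=G_e(i)X(i)+S_e(i)$ in every block. Under every strategy, $(Z^M,K^M,\phi^M)$ is a function of $(\bar Z^M,G^M)$. It therefore suffices to prove (4) with $\bar Z^M$ in place of $(Z^M,K^M,\phi^M)$.

*One round:* To send an index $L$, the transmitter repeats $x(L)$. The receiver applies the rule $T$ to the gains of the current round. It feeds back $0$ until the rule stops, and then feeds back $1$. The next round starts in the following block. If $T\equiv1$, the feedback is constant and can be omitted.

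Let $D$ list the pairs $(A(i),\bar Y(i))$ of a round, and let $V$ list the pairs $(G(i),\bar Z(i))$. The blocks are i.i.d. and $T$ is a stopping time, so successive rounds are independent uses of one channel $L\to(D,V)$. The gains of a round are independent of $L$ and of the noise. Given these gains, $D$ and $V$ combine into observations of $x(L)$ at gains $\Gamma_A$ and $\Gamma_B$. By (11) and $\mathbb E[T]\ge1$,

$$I(L;D)-I(L;V)=\mathbb E\big[F(\Gamma_A)-F(\Gamma_B)\big]\ge N\,\mathbb E[T]\,(\rho-\delta).\tag{14}$$

*Encoding:* Let $n=\lfloor(1-\delta)M/\mathbb E[T]\rfloor$. By (14) and $b\le NR$,
$$n\big(I(L;D)-I(L;V)-\delta b\big)\ge Nn\,\mathbb E[T]\,(\rho-\delta-\delta R).$$
We have $n\mathbb E[T]/M\to1-\delta$ and $\log m\le NM(R_s+1/M)$. Hence Lemma 3 applies once $M$ exceeds a threshold that does not depend on $N$.

Send the $n$ symbols of the resulting code in $n$ rounds. Remain silent if the rounds end early, and stop at block $M$ in any case. Every block has energy at most $NP_t$.

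*Error analysis:* The round lengths are i.i.d. with mean $\mathbb E[T]$. By the weak law of large numbers, for large $M$ their sum exceeds $M$ with probability at most $\delta$. The error probability is then at most $2\delta\le\epsilon$, which is (3).

*Secrecy analysis:* Let $V^n$ describe all $n$ rounds, continued past block $M$ if necessary. We obtain $(\bar Z^M,G^M)$ from $V^n$ by deleting the late blocks or appending independent idle blocks. Therefore
$$I(W;\bar Z^M,G^M)\le I(W;V^n)\le\delta nb\le\epsilon^2NM.$$
The left side is the mean, over $g=G^M$, of the nonnegative quantity $\log m-H(W\mid\bar Z^M,G^M=g)$. Let $\mathcal G$ be the set of $g$ for which this quantity is at most $\epsilon NM$. Markov's inequality gives $\mathbb P(G^M\in\mathcal G)\ge1-\epsilon$, and (4) holds on $\mathcal G$. ∎

**Lower bound in Theorem 1.** Take $T\equiv1$. As $R\to\infty$, the positive and negative parts of $\min\{R,c(A)\}-\min\{R,c(B)\}$ increase to those of $c(A)-c(B)$. By monotone convergence, $\rho(R,1)\to\mathbb E[c(A)-c(B)]$. Since rate zero is always achievable, $C_s\ge C_s^-$. ∎

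**Lower bound in Theorem 2.** Constant feedback gives $C_s^{\text{1-bit}}\ge C_s\ge C_s^-$.

Next take $T=T_R$, and choose $a>0$ with $\mathbb P(A\ge a)>0$. Then $T_R$ is at most the waiting time for $\lceil(2^R-1)/(aP_t)\rceil$ blocks with $A(i)\ge a$, so its mean is finite. Since $c(\Gamma_A)\ge R$, the numerator in (9) is $\mathbb E[(R-c(\Gamma_B))^+]$. The supremum over $R$ gives (8). ∎

## Appendix C: Proof of the Upper Bounds

**Lemma 4.** *Let $G(i)$ be any i.i.d. states, and let $\alpha(i),\beta(i)\ge0$ be fixed functions of $G(i)$. Let $Y(i)$ and $Z(i)$ be observations of $X(i)$ at gains $\alpha(i)$ and $\beta(i)$. Suppose that:*

- *$\Omega=(W,U)$ is independent of the states and noises;*
- *$X(i)$ is a function of $(\Omega,K^{i-1})$, and $K(i)$ is a function of $(Y^i,G^i)$;*
- *$\sum_i\mathbb E\|X(i)\|^2\le NMP_t$.*

*Then*

$$H(W\mid Z^M,K^M,G^M)-H(W\mid Y^M,Z^M,G^M)\le NM\,\mathbb E\log\Big(1+\frac{P_t\alpha}{1+P_t\beta}\Big).\tag{15}$$

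*Proof.* Put $\Delta_i=I(\Omega;Y^i\mid Z^i,K^i,G^M)$ and $\Delta_0=0$. The left side of (15) equals $I(W;Y^M\mid Z^M,K^M,G^M)$, which is at most $\Delta_M$. We have
$$\begin{aligned}
\Delta_i&\overset{(a)}\le I(\Omega;Y^i\mid Z^i,K^{i-1},G^M)\\
&\overset{(b)}\le I(\Omega,Z(i);Y^{i-1}\mid Z^{i-1},K^{i-1},G^M)+I(\Omega;Y(i)\mid Y^{i-1},Z^i,K^{i-1},G^M)\\
&\overset{(c)}\le\Delta_{i-1}+I(X(i);Y(i)\mid Z(i),G(i)).
\end{aligned}$$
Step (a) holds because $K(i)$ is a function of $(Y^i,G^M)$. Step (b) is the chain rule. In step (c), the first term equals $\Delta_{i-1}$ because $Z(i)$ is made from $(\Omega,K^{i-1},G(i))$ and fresh noise. The second term is bounded because $Y(i)$ is made from $(X(i),G(i))$ and fresh noise.

The input $X(i)$ is independent of $G(i)$. With $p_i=\mathbb E\|X(i)\|^2/N$, Lemma 1 gives
$$\Delta_M\le N\sum_{i=1}^M\mathbb E\log\Big(1+\frac{p_i\alpha}{1+p_i\beta}\Big).$$
The summand is concave and nondecreasing in $p_i$, and the $p_i$ have average at most $P_t$. This proves (15). ∎

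Now let $R_s>0$ be achievable, and take a code from Definition 1 with $\epsilon<\min\{1,R_s\}$. Averaging (4) and applying Fano's inequality to (3) show that, under every strategy,

$$H(W\mid Z^M,K^M,\phi^M,G^M)\ge(1-\epsilon)NM(R_s-\epsilon),\tag{16}$$

$$H(W\mid Y^M,\phi^M,G^M)\le1+\epsilon\log m.\tag{17}$$

Suppose that the left side of (16) exceeds that of (17) by at most $NMC$, where the two may be evaluated under different strategies. Letting $M\to\infty$ and then $\epsilon\to0$ gives $R_s\le C$. It remains to establish this with $C$ equal to (6) and to (7).

**Upper bound in Theorem 1.** Without feedback, $X^M$ is independent of the gains. Let $\Phi(\gamma_1,\dots,\gamma_M)$ be the entropy of $W$ given observations of the $X(i)$ at fixed gains $\gamma_i$. Since observations combine, $\Phi$ is nonincreasing in each argument.

If the adversary always listens, the left side of (16) is $\mathbb E\Phi(B^M)$. If it always jams, the left side of (17) is $\mathbb E\Phi(A^M)$.

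Take i.i.d. states with any joint law allowed in (6). Put
$$\tilde A=\frac{\tilde H_m}{1+P_j\tilde H_z},\qquad\beta=\tilde H_e,\qquad\alpha=(\tilde A-\beta)^+.$$
Then $\beta$ has the law of $B$, $\tilde A$ has the law of $A$, and $\alpha+\beta\ge\tilde A$. Monotonicity of $\Phi$, followed by Lemma 4 without feedback, gives
$$\begin{aligned}
\mathbb E\Phi(B^M)-\mathbb E\Phi(A^M)&\le\mathbb E\Phi(\beta^M)-\mathbb E\Phi(\alpha^M+\beta^M)\\
&\le NM\,\mathbb E\big[c(\alpha+\beta)-c(\beta)\big]\\
&=NM\,\mathbb E\big[(c(\tilde A)-c(\tilde H_e))^+\big].
\end{aligned}$$
This holds for every allowed joint law, so $C_s\le C_s^+$. ∎

**Upper bound in Theorem 2.** Let the adversary jam exactly when $P_jH_z(i)\ge P_tH_e(i)$. Then $\phi(i)$ is a function of $G(i)$, and Lemma 4 applies with
$$\alpha=\frac{H_m}{1+\phi P_jH_z},\qquad\beta=(1-\phi)H_e.$$
The difference of the left sides of (16) and (17) is at most the left side of (15). For both values of $\phi$,
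$$\frac{P_t\alpha}{1+P_t\beta}=\frac{P_tH_m}{1+\max\{P_jH_z,P_tH_e\}}.$$
Hence $C_s^{\text{1-bit}}\le C_s^{+\text{1-bit}}$. ∎
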